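\documentclass[10pt,a4paper]{scrartcl}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\providecommand{\keywords}[1]{\textbf{Keywords: } #1}
\providecommand{\subjclass}[1]{\textbf{Mathematics Subject Classification 2020: } #1}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\snk}{\mathsf{t}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
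\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title{Minimum cost flows and products of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study products of Ginibre matrices and truncated unitary matrices in which each factor acts on its own subset of the legs of a tensor product. We show that the small singular values are determined at every scale by a minimum cost flow problem: the spectrum is a cascade of Fuss--Catalan regimes whose orders form a partition of Greene--Kleitman type. This gives the exact order of the condition number and, under a connectivity condition, the limit law at the hard edge. We also find the exact order of the mass near the origin for the limiting spectrum of an arbitrary Gaussian tensor network. It involves a fractional power of a logarithm, so that in general the moments satisfy no linear recurrence with polynomial coefficients.
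\end{abstract}

\keywords{Products of random matrices; Small singular values; Hard edge; Fuss--Catalan distributions; Random tensor networks; Minimum cost flows}

\vspace*{0.3cm}
\subjclass{60B20; 15B52, 05C21, 46L54}

\section{Introduction}

Long products of random matrices of a fixed size have been a classical topic since the work of Furstenberg and Kesten \cite{FK}. The opposite regime, with $r$ fixed factors of growing size $n$, is by now well understood. For Ginibre factors the squared singular values follow the Fuss--Catalan distribution $FC_r$ \cite{PZ}. Gawronski, Neuschel and Stivigny \cite{GNS} allowed $s<r$ of the factors to be truncated unitary matrices. They expressed the limiting moments by Jacobi polynomials and described the limit by the equation $w^{r+1}=x(w-1)(w+1)^s$. All $r+1$ sheets of this curve meet over the origin, so the mass of $[0,x]$ is of order $x^{1/(r+1)}$. This one exponent governs the whole lower end of the spectrum. In particular the smallest squared singular values have size $n^{-r-1}$, and on that scale they converge to a point process with a Meijer G-kernel \cite{KZ,KKS}.

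In quantum circuits and tensor networks the factors are local: the space is a tensor product, and each factor acts on only some of its legs. The singular values of such a product form the entanglement spectrum of a random tensor network \cite{Hayden,Cheng}. For Gaussian tensors their limiting distribution exists \cite{Hastings}, and its moments count order preserving maps from a finite poset $P$ to the noncrossing partitions \cite{FLN,HN}. It can be written in terms of free and classical convolutions when $P$ is series-parallel \cite{FLN}, but no such description is available in general. The largest singular value was treated recently in \cite{XFQT}. As far as we know, the size of the small singular values has not been determined for general networks, either in the limiting distribution or in finite dimension. These singular values are the subject of the present paper.

Fix $d,r\geq1$ and nonempty sets $I_1,\dots,I_r\subset\{1,\dots,d\}$. For $N\geq3$ put
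\[
n=N^d,\qquad k_v=|I_v|,\qquad n_v=N^{k_v},\qquad k=k_1+\dots+k_r .
\]
Let $X_1,\dots,X_r$ be independent, where $X_v$ is either an $n_v\times n_v$ Ginibre matrix (independent centred complex Gaussian entries of variance $1/n_v$) or the upper left $n_v\times n_v$ block of a Haar unitary matrix of size $2n_v$. We let $X_v$ act on the legs $I_v$ of $(\mathbb{C}^N)^{\otimes d}$, and as the identity on the other legs. We call the legs \emph{wires}, the factors \emph{gates} and
\[
Y:=X_r\cdots X_1
\]
a \emph{circuit}. The eigenvalues of $Y^*Y$ are denoted by $x_1\leq\dots\leq x_n$. Ordinary products are the case $d=1$.

We attach to the circuit an oriented graph with a source $\src$, a sink $\snk$ and two vertices $v^-,v^+$ for each gate. There is a \emph{gate edge} $v^-v^+$ for each $v$. A wire that meets the gates $v_1<\dots<v_m$ contributes the \emph{wire edges} $\src v_1^-,\,v_1^+v_2^-,\dots,v_m^+\snk$ (a single edge $\src\snk$ if $m=0$). We consider flows from $\src$ to $\snk$ that may use each edge in either direction and carry at most one unit on each wire edge. The cost of a flow is the sum of its absolute values on the gate edges. Let $\kappa(\alpha)$ be the least cost of a flow of value $\alpha\in[0,d]$. By the integrality theorem for minimum cost flows \cite{Schrijver}, $\kappa$ is convex, integral at the integers and linear in between. Hence the numbers
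\[
\ell_i:=\kappa(d-i+1)-\kappa(d-i),\qquad i=1,\dots,d,
\]
form a partition $\ell$. Let $q$ be the number of its nonzero parts, and define
\begin{equation}\label{eq:theta}
\theta(J):=\prod_{i=1}^{q}\Bigl(\min\bigl\{N,\max\{1,N^{d-i+1}/J\}\bigr\}\Bigr)^{\ell_i+1},\qquad J>0 .
\end{equation}
In Section \ref{sec:flows} we prove the following theorem.

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $d$ and $I_1,\dots,I_r$, such that
\[
\E\,\bigl|\log\bigl(\theta(j)\,x_j\bigr)\bigr|\leq C\log\log N\qquad\text{for all }N\geq3\text{ and }1\leq j\leq n .
\]
For $j\leq N^{d-q}$ the right-hand side can be replaced by $C$. In particular $x_1$ is of exact order $N^{-k-q}$.
\end{theorem}

Thus for $N^{d-i}\leq j\leq N^{d-i+1}$ and $i\leq q$ the eigenvalue $x_j$ grows like $j^{\ell_i+1}$, as it does for an ordinary product of $\ell_i$ factors. Below the last of these regimes lie $N^{d-q}$ eigenvalues of comparable size. When $q=d$ we also identify the limit law of the smallest eigenvalues (Theorem \ref{thm:limit}).

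In Section \ref{sec:networks} we turn to the limiting distribution $\mu_P$ of an arbitrary Gaussian tensor network, and there we determine the logarithmic factor as well. Let $h$ be the largest size of a chain in $P$, and call the chains of this size \emph{longest}. Let $P_0$ be their union and put $b=|P_0|-h$. Let $\cF\subset\mathbb{R}^P$ be the convex hull of their indicator vectors and put $\delta=\dim\cF$.

\begin{theorem}\label{thm:global}
For every nonempty finite poset $P$ there are $c,C>0$ such that for $0<x\leq1/2$
\[
c\,x\Bigl(\log\frac1x\Bigr)^{b+\delta}\leq\mu_P([0,x])^{h+1}\leq C\,x\Bigl(\log\frac1x\Bigr)^{b+\delta}.
\]
\end{theorem}

It follows that neither an algebraic equation nor a hypergeometric moment formula, as in \cite{GNS}, exists for general networks (Corollary \ref{cor:holonomic}).

Both proofs work with the inverse of $Y$, which is a circuit with heavy-tailed gates. The upper bounds come from removing a part of low rank. The lower bounds start from the comparison of second and fourth moments that Hastings \cite{Hastings} used to estimate ranks. We transfer it to heavy-tailed gates by subharmonicity, in the spirit of Herman \cite{Herman} and Dedieu and Shub \cite{DS}. For Theorem \ref{thm:global} we add an extrapolation step, modelled on the use of Maurey's principle by Pisier and Ricard \cite{PR}.

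Finally, we note that $\ell$ is defined in the same way as the Greene--Kleitman partition in Frank's approach \cite{Frank}. For a grid of gates it is the Robinson--Schensted--Knuth shape with each part repeated twice (Remark \ref{rem:examples}), so this shape can be read off from the singular values of a product of random matrices.

\section{Minimum cost flows and small singular values}\label{sec:flows}

Throughout, $c$ and $C$ are positive constants that depend only on the shape of the circuit, and $\asymp$ means equality up to such constants. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The \emph{poset of the circuit} is the set of gates, with the order generated by the relations $v\prec v'$ for $v<v'$ and $I_v\cap I_{v'}\neq\emptyset$.

A \emph{cut} is a set $S$ of vertices that contains $\src$ but not $\snk$. Let $w(S)$ be the number of wire edges with exactly one end in $S$, and let $A(S)$ be the set of gates whose gate edge has exactly one end in $S$. Each of the other gates lies \emph{inside} or \emph{outside} $S$. For $\bfm\in\prod_v[1,n_v]$ we put
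\[
M(\bfm):=\min_S\;N^{w(S)}\prod_{v\in A(S)}m_v .
\]
The number $d_0:=d-q$ is the largest value of a flow of cost zero, so $d_0=\min_Sw(S)$. We begin with the two properties of $\ell$ that we need.

\begin{proposition}\label{prop:flow}
\begin{enumerate}[(i)]
\item The sum $\ell_1+\dots+\ell_i$ is the maximum of $\sum_v\min\{p_v,2k_v-p_v\}$ over all families of $i$ oriented paths from $\src$ to $\snk$ that use each wire edge at most twice. Here $p_v$ is the number of paths through the gate $v$. Moreover, $\ell$ is a partition of $k$, and $\ell_1$ is the size of a longest chain in the poset of the circuit.
\item For $N^{d_0}\leq J\leq n$ we have
\[
\max\Bigl\{n\prod_v\frac{n_v}{m_v}\;:\;M(\bfm)\geq J\Bigr\}=J\theta(J),
\]
and every maximizer satisfies $M(\bfm)=J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Sending one unit along every wire gives a flow of value $d$ that equals $1$ on the wire edges and $k_v$ on the gate edges. Subtraction from this flow turns the admissible flows of value $d-i$ into the flows of value $i$ that take values in $[0,2]$ on the wire edges. The graph is acyclic, so an integer flow of the latter kind is a sum of $i$ oriented paths. Hence $k-\kappa(d-i)$ is the maximum of $\sum_v(k_v-|k_v-p_v|)$. The case $i=0$ gives $\kappa(d)=k$, and the formula in (i) follows. The gates on a single path form a chain, and every maximal chain arises in this way. This identifies $\ell_1$.

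Let $J=N^\alpha$. By the max-flow min-cut theorem, $M(\bfm)\geq J$ holds if and only if some flow of value $\alpha$ carries at most $\log_Nm_v$ through each gate $v$. No flow carries more than $k_v$ through $v$, so the least value of $\prod m_v$ is $N^{\kappa(\alpha)}$. By \eqref{eq:theta} we have $J\theta(J)=N^{d+k-\kappa(\alpha)}$, which proves the formula in (ii). If $M(\bfm)>J\geq N^{d_0}$, then some $m_v$ exceeds $1$ and can be decreased.
\end{proof}

Since $\ell_1\leq r$, it follows from \eqref{eq:theta} that
\begin{equation}\label{eq:doubling}
\theta(J')\leq\theta(J)\leq(J'/J)^{r+1}\,\theta(J'),\qquad 0<J\leq J'.
\end{equation}

We now pass to $W:=(Y^*)^{-1}=(X_r^*)^{-1}\cdots(X_1^*)^{-1}$, whose singular values are $\sigma_j=x_j^{-1/2}$. By unitary invariance we may write
\[
(X_v^*)^{-1}=U_v\diag\bigl(\lambda_{v,1}^{1/2},\dots,\lambda_{v,n_v}^{1/2}\bigr)V_v,\qquad\lambda_{v,1}\geq\lambda_{v,2}\geq\dots,
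\]
with Haar unitary matrices $U_v,V_v$ that are independent of each other and of $\lambda=(\lambda_{v,i})$. Let $K\geq1$ be the least number with
\begin{equation}\label{eq:K}
K^{-1}(n_v/i)^2\leq\lambda_{v,i}\leq K(n_v/i)^2\qquad\text{for all }v,i .
\end{equation}
We show in Proposition \ref{prop:gate} that $\E\log K\leq C$.

Let $\bi=(i_1,\dots,i_r)$ range over $\prod_v\{1,\dots,n_v\}$. We write $\langle\,\cdot\,\rangle$ for the uniform average over $\bi$, and $\langle\,\cdot\mid\bi_A\rangle$ for the average with the coordinates in $A$ held fixed. For a function $\omega$ of $\bi$ we define
\[
W[\omega]:=\sum_{\bi}\omega(\bi)\,(U_re_{i_r}e_{i_r}^*V_r)\cdots(U_1e_{i_1}e_{i_1}^*V_1),
\]
where each factor acts on its own wires. Thus $W=W[\prod_v\lambda_{v,i_v}^{1/2}]$. Replacing $U_v,V_v$ by independent Ginibre matrices $G_v,G_v'$ defines $\widetilde W[\omega]$.

We regard the columns of $\sqrt{n_v}\,G_v$ as standard Gaussian tensors at the vertex $v^+$, with one leg for each wire edge there. In the same way the rows of $\sqrt{n_v}\,G_v'$ are tensors at $v^-$. By a \emph{component} we mean a connected component of the graph with the gate edges deleted. Let $\cQ$ be a union of components, and let $\ba=(a_x)$ assign an index to each $x\in\cQ\setminus\{\src,\snk\}$. We contract the selected tensors along the wire edges of $\cQ$, leave the edges at $\src$ and $\snk$ open, and multiply by $N^{-1/2}$ for each wire edge of $\cQ$. The result $T_\cQ(\ba)$ satisfies $\E\|T_\cQ(\ba)\|_2^2=1$. Taking for $\cQ$ the whole graph, and giving both $v^-$ and $v^+$ the index $i_v$, we get
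\[
\widetilde W[\omega]=N^{(d-k)/2}\sum_\bi\omega(\bi)\,T_\cQ(\bi).
\]
If $\src,\snk\in\cQ$, then Wick's formula gives
\begin{equation}\label{eq:wick}
\E\Tr\prod_{l=1}^pT_\cQ(\bb^l)^*T_\cQ(\ba^l)=\sum_\pi N^{-\|\pi\|}\prod_{x\neq\src,\snk}\;\prod_{l=1}^p\one\bigl[a_x^l=b_x^{\pi_x(l)}\bigr],\qquad\|\pi\|:=\sum_{xy}|\pi_x^{-1}\pi_y| .
\end{equation}
Here $\pi$ assigns a permutation $\pi_x\in S_p$ to each $x\in\cQ$, with $\pi_\snk=\mathrm{id}$ and $\pi_\src=\gamma:=(1\,2\,\dots\,p)$. The last sum runs over the wire edges of $\cQ$, and $|\sigma|$ is $p$ minus the number of cycles of $\sigma$. Recall that $|\sigma^{-1}\sigma'|$ is a metric on $S_p$.

The proof of Theorem \ref{thm:main} requires three lemmas.

\begin{lemma}\label{lem:moments}
For every matrix norm $|\cdot|$ and every $p\geq1$ we have $\E|W[\omega]|^p\leq2^{rp}\,\E|\widetilde W[\omega]|^p$. Moreover, the following statements hold for $W$ and for $\widetilde W$.
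\begin{enumerate}[(a)]
\item $\E\Tr W[\omega]^*W[\omega']=n\langle\overline\omega\,\omega'\rangle$.
\item $\displaystyle\E\Tr\bigl(W[\omega]^*W[\omega]\bigr)^2\leq Cn^2\sum_S\frac{\bigl\langle\langle|\omega|^2\mid\bi_{A(S)}\rangle^2\bigr\rangle}{N^{w(S)}\prod_{v\in A(S)}n_v}$.
\item Suppose that $\omega$ vanishes except for $m$ values of $\bi_{A(S)}$, and that for each of these it is a function of the indices inside $S$ times a function of the indices outside $S$. Then $\rk W[\omega]\leq mN^{w(S)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is the usual Gaussian comparison \cite{MP}. A Ginibre matrix has the polar decomposition $G=U|G|$, where $U$ is Haar unitary and independent of $|G|$. The normalized traces of $|G|^2$ and $|G|^4$ have means $1$ and $2$, so by H\"older's inequality $\E|G|$ is a scalar of size at least $2^{-1/2}$. By multilinearity, the conditional mean of $\widetilde W[\omega]$ given the unitary parts is $W[\omega]$ times a number that is at least $2^{-r}$. Jensen's inequality gives the claim.

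Part (a) follows by averaging over the gates $r,r-1,\dots,1$ in turn, using $\E\,V^*e_ie_i^*U^*Ue_{i'}e_{i'}^*V=\delta_{ii'}I/n_v$. The same identity holds for Ginibre matrices.

It suffices to prove (b) for $\widetilde W$. For $p=2$ the assignments $\pi$ in \eqref{eq:wick} correspond to the cuts $S=\{x:\pi_x\neq\mathrm{id}\}$, and $\|\pi\|=w(S)$. The coefficient of $N^{2(d-k)-w(S)}$ is
\[
\sum\omega(\bi^1)\,\omega(\bi^2)\,\overline{\omega(\mathbf j^1)\,\omega(\mathbf j^2)} .
\]
Here the sum runs over the pairs $\bi^1,\bi^2$ that agree on $A(S)$, and $\mathbf j^1,\mathbf j^2$ arise from them by exchanging the coordinates inside $S$. By the Cauchy--Schwarz inequality it is at most $\sum|\omega(\bi^1)\omega(\bi^2)|^2$ in modulus, which gives (b).

In (c), each value of $\bi_{A(S)}$ contributes a matrix that is obtained by contracting two tensors along $w(S)$ wire edges. One tensor carries the input legs and the other carries the output legs, so this matrix has rank at most $N^{w(S)}$.
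\end{proof}

\begin{lemma}\label{lem:norm}
We have $\E\|W[\omega]\|^2\leq CN^{-d_0}\,n\langle|\omega|^2\rangle$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:moments} we may replace $W$ by $\widetilde W$, and by part (a) we may assume that $d_0\geq1$ and that $N$ is large. Then $\src$ and $\snk$ lie in one component $\cQ$. Let $\E'$ be the expectation conditional on the tensors outside $\cQ$. We have $\widetilde W[\omega]=\sum_\ba\beta(\ba)T_\cQ(\ba)$, where $\beta$ depends only on those tensors and $\E\|\beta\|_2^2=n\langle|\omega|^2\rangle$. By \eqref{eq:wick} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:highmoment}
\E'\|\widetilde W[\omega]\|^{2p}\leq\|\beta\|_2^{2p}\sum_\pi N^{-\|\pi\|}.
\end{equation}
Put $\Delta=\|\pi\|-d_0(p-1)$ and $g(\sigma)=|\sigma|+|\sigma^{-1}\gamma|-(p-1)\geq0$. Choose $d_0$ edge-disjoint paths from $\src$ to $\snk$ in $\cQ$, ignoring orientations. Each of them contributes at least $p-1+g(\pi_y)$ to $\|\pi\|$, for any vertex $y$ on it. Every $x\in\cQ$ is joined to some such $y$ by edges outside these paths, and $g(\pi_x)\leq g(\pi_y)+2|\pi_x^{-1}\pi_y|$. Hence $g(\pi_x)\leq2\Delta$, and $\sum_xg(\pi_x)\leq4r\Delta$. With $m=\lfloor N^{1/(4r)}\rfloor$ we obtain
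\[
\sum_\pi N^{-\|\pi\|}\leq N^{-d_0(p-1)}\Bigl(\sum_{\sigma\in S_p}m^{-g(\sigma)}\Bigr)^{2r}.
\]
The inner sum equals $m^{-1}\E\Tr(G^*G)^p$ for a Ginibre matrix $G$ of size $m$. For $p\leq m$ it is at most $\E\|G\|^{2p}\leq C^p$. We take $p=\lceil\log N\rceil$ and extract the $p$-th root in \eqref{eq:highmoment}. This gives $\E'\|\widetilde W[\omega]\|^2\leq CN^{-d_0}\|\beta\|_2^2$.
\end{proof}

\begin{lemma}\label{lem:psh}
Let $\Psi(Z)=\log\|\wedge^jZ\|$ or $\Psi(Z)=\log\det(I+Z^*Z)$. Then
\[
\E\,\Psi\bigl((U_r\diag(s_r)V_r)\cdots(U_1\diag(s_1)V_1)\bigr)
\]
is nondecreasing in each $s_{v,i}\geq0$ and jointly convex in the variables $\log s_{v,i}$.
\end{lemma}

\begin{proof}
Both functions $\Psi$ are plurisubharmonic. The first is the logarithm of the norm of a holomorphic map, and $\det(I+Z^*Z)$ is the sum of the squared moduli of all minors of $Z$. The expectation is therefore a plurisubharmonic function of complex variables $s_{v,i}$. By invariance of Haar measure it depends only on their moduli, and such a function has the two stated properties.
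\end{proof}

We can now prove the first main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Upper bound for $\sigma_j$.} By \eqref{eq:K} we have $\langle\prod_v\lambda_{v,i_v}\rangle\leq(2K)^rN^k$. Since $\theta(1)=\theta(N^{d_0})=N^{k+q}$, Lemma \ref{lem:norm} gives
\begin{equation}\label{eq:top}
\E[\sigma_1^2\mid\lambda]\leq CK^r\theta(N^{d_0}).
\end{equation}
Split the index set into the boxes $\{m_v\leq i_v<2m_v\text{ for all }v\}$, where each $m_v\leq n_v$ is a power of two. There are $B\leq C(\log N)^r$ boxes, and $W=\sum_\bfm W_\bfm$ accordingly. By Lemma \ref{lem:moments} the summands are orthogonal in the mean, and
\[
\rk W_\bfm\leq M(\bfm),\qquad\E\bigl[\|W_\bfm\|_2^2\mid\lambda\bigr]\leq K^r\,n\prod_v\frac{n_v}{m_v}.
\]
Let $j\geq2BN^{d_0}$ and $J=j/(2B)$. The sum of the terms with $M(\bfm)<J$ has rank at most $j/2$. The sum $W'$ of the other terms therefore satisfies $\|W'\|_2^2\geq\frac j2\sigma_j^2$. On the other hand, Proposition \ref{prop:flow} gives $\E[\|W'\|_2^2\mid\lambda]\leq K^rBJ\theta(J)$. Using \eqref{eq:doubling} we find
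\[
\E[\sigma_j^2\mid\lambda]\leq CK^r(2B)^{r+1}\theta(j).
\]
For $j<2BN^{d_0}$ the same bound follows from \eqref{eq:top}. Jensen's inequality and $\E\log K\leq C$ now give
\begin{equation}\label{eq:upper}
\E\log_+\frac{\sigma_j^2}{\theta(j)}\leq D_j,
\end{equation}
where $D_j=C$ for $j\leq N^{d_0}$ and $D_j=C(1+\log\log N)$ otherwise.

\emph{A Gaussian circuit with flat spectrum.} Let $N^{d_0}\leq J\leq n$. Rounding up a maximizer in Proposition \ref{prop:flow}, we find integers $m_v\leq n_v$ with
\begin{equation}\label{eq:choice}
J\leq M(\bfm)\leq2^rJ,\qquad n\prod_v\frac{n_v}{m_v}\geq2^{-r}J\theta(J).
\end{equation}
Let $Z=\widetilde W[\omega]$, where $\omega$ is the indicator of $\{i_v\leq m_v\text{ for all }v\}$, and let $\Sigma=n\prod_vm_v/n_v$. Lemma \ref{lem:moments} gives
\[
\rk Z\leq2^rJ,\qquad\E\Tr Z^*Z=\Sigma,\qquad\E\Tr(Z^*Z)^2\leq C\Sigma^2/J .
\]
Let $\nu$ be the number of eigenvalues of $Z^*Z$ above $\zeta:=\Sigma/(2^{r+1}J)$. The other eigenvalues add up to at most $\Sigma/2$, so the Cauchy--Schwarz inequality gives $\Sigma^2/4\leq\E\nu\cdot C\Sigma^2/J$. As $\nu\leq2^rJ$, there is a constant $c_0\in(0,1)$ with $\Prob(\nu\geq c_0J)\geq c_0$. Thus for $j\leq c_0J$ we have $\|\wedge^jZ\|^2\geq\zeta^j$ with probability at least $c_0$.

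Carbery and Wright \cite[Theorem 7]{CW} proved that a polynomial $F$ of degree at most $D$ in Gaussian variables, with values in a Banach space, satisfies $\E\|F\|^{1/D}\leq C\exp(D^{-1}\E\log\|F\|)$ with an absolute constant $C$. We apply this to $F=\wedge^jZ$, which has degree $2rj$, and obtain
\begin{equation}\label{eq:CW}
\frac1j\,\E\log\|\wedge^jZ\|^2\geq\log\zeta-C,\qquad j\leq c_0J .
\end{equation}

\emph{Lower bound for $\sigma_j$.} Let $j\leq c_0n$ and take $J=\max\{j/c_0,N^{d_0}\}$. The gate $v$ of $Z$ is bi-unitarily invariant and has rank $m_v$. Its norm is at most $\|G_v\|\|G_v'\|$, so the logarithm of its norm has mean at most $C$. If we rescale this gate to norm $\lambda_{v,m_v}^{1/2}$, then its singular values are dominated by the numbers $\lambda_{v,i}^{1/2}$. The monotonicity in Lemma \ref{lem:psh}, together with \eqref{eq:K}, \eqref{eq:CW}, \eqref{eq:choice} and \eqref{eq:doubling}, gives
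\begin{equation}\label{eq:geomean}
\frac1j\sum_{i\leq j}\E\log\sigma_i^2\geq\log\zeta+\sum_v\log\frac{n_v^2}{m_v^2}-C\geq\log\theta(j)-C .
\end{equation}
Now let $2j\leq c_0n$. By \eqref{eq:upper} and \eqref{eq:doubling},
\[
\sum_{i\leq2j}\E\log\sigma_i^2\leq j\bigl(\log\theta(j)+r+1+D_j\bigr)+j\,\E\log\sigma_j^2 .
\]
Comparing this with \eqref{eq:geomean} for $2j$, we get $\E\log(\sigma_j^2/\theta(j))\geq-D_j-C$. For $2j>c_0n$ the same holds because $\sigma_j^2\geq K^{-r}$ and $\theta(j)\leq C$. Together with \eqref{eq:upper} this proves the theorem.
\end{proof}

The condition $q=d$ means that $\src$ and $\snk$ lie in different components $\cQ_\src$ and $\cQ_\snk$. In this case we can describe the hard edge exactly. For both kinds of gates, the numbers $4n_v^2/\lambda_{v,i}$ converge in finite-dimensional distributions to the points $4\xi_{v,1}<4\xi_{v,2}<\dots$ of a Bessel point process with parameter zero. This is the classical hard edge limit of the Laguerre and Jacobi unitary ensembles \cite{Forrester}. We take these $r$ processes independent.

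Let $\bi$ now range over all $r$-tuples of positive integers, and let $\bi_\cQ$ consist of those $i_v$ for which $v^-$ or $v^+$ lies in $\cQ$. For each component $\cQ\neq\cQ_\src,\cQ_\snk$ take an array $g_\cQ(\bi_\cQ)$ of standard complex Gaussian variables, independent of each other and of $\xi$. Define an operator between two $\ell^2$ spaces by
\begin{equation}\label{eq:limitop}
\mathcal W:=\sum_\bi\Bigl(\prod_v\xi_{v,i_v}^{-1/2}\Bigr)\Bigl(\prod_{\cQ\neq\cQ_\src,\cQ_\snk}g_\cQ(\bi_\cQ)\Bigr)\,e_{\bi_{\cQ_\snk}}e_{\bi_{\cQ_\src}}^* .
\end{equation}

\begin{theorem}\label{thm:limit}
Suppose that $q=d$. Then $\mathcal W$ is almost surely a Hilbert--Schmidt operator. As $N\to\infty$, the sequence $(N^{-d-k}/x_j)_{j\geq1}$ converges in finite-dimensional distributions to the sequence of squared singular values of $\mathcal W$.
\end{theorem}

\begin{proof}
Fix $m$, and split $N^{-(d+k)/2}W$ into the part with all $i_v\leq m$ and a remainder. By Lemma \ref{lem:moments}(a) and \eqref{eq:K}, the squared Hilbert--Schmidt norm of the remainder has conditional mean at most $CK^r/m$. Since $K$ is tight, \eqref{eq:K} also gives $\inf_i\xi_{v,i}/i^2>0$ almost surely. Given $\xi$, the terms of \eqref{eq:limitop} are orthogonal in the mean, so the series converges in Hilbert--Schmidt norm. It therefore suffices to prove the convergence for the parts with all $i_v\leq m$.

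The first $m$ columns of $U_v$ may be taken to be the Gram--Schmidt orthonormalization of the first $m$ columns of $G_v$. The $m\times m$ transition matrix tends to the identity in probability. The same holds for the rows of $V_v$ and $G_v'$. Since every $T_\cQ(\ba)$ has mean square norm one, the part under consideration differs by $o(1)$, in probability, from
\[
\sum_{i_1,\dots,i_r\leq m}\;\prod_v\frac{\lambda_{v,i_v}^{1/2}}{n_v}\;\bigotimes_\cQ T_\cQ(\bi_\cQ).
\]
Here $\cQ$ runs over the components, and different components use independent tensors.

If $\cQ\neq\cQ_\src,\cQ_\snk$, then $T_\cQ(\ba)$ is a scalar. The moment $\E\prod_l\overline{T_\cQ(\bb^l)}\,T_\cQ(\ba^l)$ is the right-hand side of \eqref{eq:wick} with no condition on $\pi$, and the unbalanced moments vanish. As $\cQ$ is connected, only the constant $\pi$ survive in the limit. This gives the moments of independent standard complex Gaussian variables.

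If $\cQ$ is $\cQ_\src$ or $\cQ_\snk$, then $T_\cQ(\ba)$ is a vector. The mean of a product of inner products of such vectors is given by the same sum, with the identity at the terminal vertex. Now only $\pi\equiv\mathrm{id}$ survives, so the Gram matrix of these vectors tends to the identity in mean square. The singular values therefore converge to those of the corresponding part of $\mathcal W$.
\end{proof}

It remains to prove the estimate for a single gate that was used above. It is of the type obtained by Szarek \cite{Szarek}, and we give a short proof of the form we need.

\begin{proposition}\label{prop:gate}
Let $X$ be an $m\times m$ Ginibre matrix, or the upper left $m\times m$ block of a Haar unitary matrix of size $2m$, where $m\geq2$. Let $y_1\leq\dots\leq y_m$ be the eigenvalues of $X^*X$. Then $\E\max_i|\log(m^2y_i/i^2)|$ is bounded by an absolute constant.
\end{proposition}

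\begin{proof}
Let $X$ be a Ginibre matrix. For $s>0$ put $\eta=s/m$, $R=(\eta^2+X^*X)^{-1}$ and $F(s)=\eta^2\Tr R$. Gaussian integration by parts gives $\E\Tr XRX^*=m^{-1}\E[\Tr(I-XRX^*)\Tr R]$, that is,
\[
\E F(s)^2=s^2\bigl(1-\E F(s)/m\bigr).
\]
In particular $\E F(s)\leq s$. The $y_i$ form a determinantal process with a Hermitian kernel, so $\operatorname{Var}F(s)\leq\E F(s)\leq s$. It follows that $\E F(s)\geq s/2$ for $4\leq s\leq m/2$.

Let $s_0\geq4$ be a power of two, and let $s$ run over the powers of two that are at least $s_0$. By the inequalities of Chebyshev and Markov, outside an event of probability $C/s_0$ we have
\[
F(s)\leq2s\ \text{ for all }s,\qquad F(s)\geq s/4\ \text{ for }s\leq m/2,\qquad F(1/s_0)<1/2,\qquad y_m\leq s_0 .
\]
The third inequality implies $y_1>(s_0m)^{-2}$. The counting function $\nu(s)=\#\{i:y_i\leq(s/m)^2\}$ satisfies $\nu(s)\leq2F(s)\leq4s$, and so
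\[
F(s)\leq\nu(128s)+\sum_{l\geq7}4^{-l}\nu(2^{l+1}s)\leq\nu(128s)+s/8 .
\]
Hence $\nu(128s)\geq s/8$ for $s\leq m/2$. These bounds place every $m^2y_i/i^2$ between $cs_0^{-4}$ and $Cs_0^4$, which proves the claim for Ginibre matrices.

A truncation has the law of $G(H^*H)^{-1/2}$, where $H$ consists of two independent Ginibre matrices $G,G'$, one above the other. Its singular values differ from those of $G$ by factors that lie between the reciprocals of the extreme singular values of $H$. We have $\|G\|\leq\|H\|\leq\|G\|+\|G'\|$, and the logarithm of the condition number of $H$ has bounded mean \cite{CD}. So the claim follows from the Ginibre case.
\end{proof}

\begin{remark}\label{rem:examples}
By \eqref{eq:K} we have $(e^2K)^{-r}\leq|\det Y|^{2/n}\leq x_n\leq K^r$. The condition number of $Y$ is therefore of order $N^{(k+q)/2}$ in probability. We give three examples.
\begin{enumerate}[(a)]
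\item For $d=1$ we have $\ell=(r)$ and $\mathcal W=\Xi_r^{-1/2}\mathcal G_{r-1}\cdots\mathcal G_1\Xi_1^{-1/2}$, where $\Xi_v=\diag(\xi_{v,i})$ and the $\mathcal G_v$ are infinite Gaussian matrices. This is a model for the Meijer G-kernel process of \cite{KZ}.
\item Arrange an even number $d\geq4$ of wires in a ring, and apply $T$ brickwork layers of gates on neighbouring pairs. Then $\ell_1=T$ and $k=dT$. Hence $\ell=(T,\dots,T)$ and $q=d$, and Theorem \ref{thm:limit} applies.
\item Let horizontal and vertical wires cross in a grid, and place $w_{ij}\geq1$ consecutive gates at the crossing $(i,j)$. All capacities and breakpoints in Proposition \ref{prop:flow}(i) are now even. So the parts of $\ell$ come in equal pairs, and the paths can be taken in coinciding pairs. By Greene's theorem \cite{Greene}, in its form for disjoint lattice paths, $\ell=(\mu_1,\mu_1,\mu_2,\mu_2,\dots)$, where $\mu$ is the Robinson--Schensted--Knuth shape of $(w_{ij})$. The grid $w=(1,1)$ consists of two gates on three wires. Its limiting distribution is $FC_2$, but its smallest eigenvalue has order $N^{-6}$ and not $n^{-3}=N^{-9}$.
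\end{enumerate}
\end{remark}

\section{Application to random tensor networks}\label{sec:networks}

We now study the limiting distributions near the origin. We first recall how they arise, following \cite{Hastings,FLN,HN}.

\subsection{Tensor networks and noncrossing partitions}

Take a finite connected multigraph without loops and with two distinguished vertices $\src$ and $\snk$. Place independent standard complex Gaussian tensors at the other vertices, with one leg of dimension $N$ for each edge. Contraction gives a matrix $Y$ from the legs at $\src$ to the legs at $\snk$. Its rank is at most $N^d$, where $d$ is the least number of edges in a cut. We normalize $Y$ by $\E\Tr Y^*Y=N^d$, and we write $NC(p)$ for the lattice of noncrossing partitions of $p$ points.

\begin{theorem}[\cite{Hastings,FLN,HN}]\label{thm:known}
There is a finite poset $P$, determined by the graph, such that the empirical distribution of the $N^d$ largest eigenvalues of $Y^*Y$ converges weakly in probability to the compactly supported measure $\mu_P$ with moments
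\[
\int x^p\,d\mu_P(x)=\#\{\text{order preserving maps }P\to NC(p)\}.
\]
\end{theorem}

We recall the argument, since we need to identify $P$ for circuits. As in \eqref{eq:wick}, the mean of the $p$-th moment is $\sum_\pi N^{d(p-1)-\|\pi\|}$. Choose $d$ edge-disjoint paths from $\src$ to $\snk$. Then $\|\pi\|\geq d(p-1)$. Equality holds exactly when $\pi$ is constant across the unused edges and moves along a geodesic from $\gamma$ to $\mathrm{id}$ on each path. The permutations on such geodesics form the self-dual lattice $NC(p)$ \cite{Biane}. One obtains $P$ by identifying the vertices that are forced to carry equal permutations, and then deleting the classes of $\src$ and $\snk$. Replacing $\gamma$ by two disjoint $p$-cycles squares the count, so the variance tends to zero.

For a circuit of Ginibre gates the paths are the wires, and $P$ is the poset of the circuit. Every nonempty finite poset is the poset of a circuit: list its elements along a linear extension, and use one wire for each pair $v\preceq v'$. The empty poset gives the point mass at $1$, and a chain of size $r$ gives $FC_r$.

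\subsection{The limiting distribution near the origin}

The dyadic decomposition of Section \ref{sec:flows} loses powers of the logarithm, and so does the restriction to a single box. To avoid the first loss we assign each index $\bi$ to a canonical cut. To avoid the second we prove the lower bound for gates with lighter tails and then extrapolate.

\begin{proof}[Proof of Theorem \ref{thm:global}]
Realize $P$ as the poset of a circuit of Ginibre gates. Choose a constant $K_0$ with $\Prob(K\leq K_0)\geq1/2$ for all $N$, and put $\tau(\cdot)=\E[n^{-1}\Tr(\cdot)\mid K\leq K_0]$. For $0<a\leq1$ let
\[
\omega_a(\bi)=\prod_v\lambda_{v,i_v}^{(1+a)/4},\qquad W_a=W[\omega_a],
\]
so that $W_1=W$. Let $Q_a$ be the nonincreasing quantile function of the spectral distribution of $W_a^*W_a$ under $\tau$, extended by zero beyond $1$. For $0<\eps\leq1$ put
\[
L=1+\log\frac1\eps,\qquad L'=L-\log L,\qquad R_a(\eps)=\eps^{-1-ah}L^{ab+\delta},\qquad f_a(s)=\frac{Q_a(s\eps)}{R_a(\eps)} .
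\]
Constants may depend on $a$, but not on $\eps$ or $N$. We use the variables $u_v=\log(n_v/i_v)$, so that $\omega_a^2\asymp e^{(1+a)u(P)}$, where $u(A):=\sum_{v\in A}u_v$. For uniform $\bi$ the $u_v$ are independent. They are stochastically dominated by standard exponential variables, and converge to such variables as $N\to\infty$.

Call a cut $S$ \emph{monotone} if no oriented edge enters it. The monotone cuts are closed under unions and intersections. Every wire crosses a monotone cut exactly once, while any other cut is crossed at least three times by some wire. Hence
\begin{equation}\label{eq:monotone}
N^{w(S)}\prod_{v\in A(S)}n_v\;\begin{cases}=n&\text{if $S$ is monotone,}\\ \geq N^2n&\text{otherwise.}\end{cases}
\end{equation}
If $S$ is monotone, then $A(S)$ is an antichain. Every antichain $A$ arises in this way: take $\src$ together with all vertices from which some $v^-$ with $v\in A$ can be reached.

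\emph{Step 1: the upper bound.} Fix $\rho$ with $1-1/h<\rho<1$, and put
\[
z_v=u_v-\log L\quad(v\in P_0),\qquad z_v=\rho u_v\quad(v\notin P_0).
\]
Let $\Omega$ be the set of $\bi$ such that $z(A)\leq L'$ for all antichains $A$. We claim that
\begin{equation}\label{eq:split}
\rk W[\omega_a\one_{\Omega^c}]\leq C\eps n,\qquad\langle\omega_a^2\one_\Omega\rangle\leq C\eps R_a(\eps).
\end{equation}

For monotone $S$ the quantity $z[S]:=z(A(S))$ equals $\sum_vz_v(\one[v^-\in S]-\one[v^+\in S])$. Therefore
\[
z[S]+z[S']=z[S\cap S']+z[S\cup S'].
\]
It follows that for each $\bi$ there is a smallest monotone cut $S(\bi)$ that maximizes $z[\,\cdot\,]$. It also follows that $S(\bi)=S$ if and only if
\[
z[S']<z[S]\ \text{ for all monotone }S'\subsetneq S,\qquad z[S']\leq z[S]\ \text{ for all monotone }S'\supset S .
\]
Once $\bi_{A(S)}$ is fixed, the first condition involves only the indices inside $S$ and the second only those outside $S$. We split $\Omega^c$ according to the value of $S(\bi)$ and apply Lemma \ref{lem:moments}(c) and \eqref{eq:monotone}. This gives
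\[
\rk W[\omega_a\one_{\Omega^c}]\leq n\sum_{S\text{ monotone}}\bigl\langle\one[z(A(S))>L']\bigr\rangle .
\]
Let $A$ be an antichain, and put $l=|A\cap P_0|$ and $y=u(A\setminus P_0)$. If $l\geq1$, then the tail bound for a sum of $l$ exponential variables shows that, given $y$, the probability of $z(A)>L'$ is at most
\[
CL^{l-1}e^{-L'-l\log L+\rho y}\leq C\eps\,e^{\rho y}.
\]
Moreover $\langle e^{\rho y}\rangle\leq C$ because $\rho<1$. If $l=0$, then the probability is at most $CL^re^{-L'/\rho}\leq C\eps$. This proves the first half of \eqref{eq:split}.

For the second half we compare a sum with an integral, replacing each $i_v$ by the interval $[i_v,i_v+1]$. This decreases $z$, so the constraints are preserved. With $\varphi(z)=z(P_0)+\rho^{-1}z(P\setminus P_0)$ we get
\[
\langle\omega_a^2\one_\Omega\rangle\leq C\sum_{\bi\in\Omega}\frac{e^{au(P)}}{i_1\cdots i_r}\leq CL^{a|P_0|}\int e^{a\varphi(z)}\,dz ,
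\]
where the integral is over all $z\in\mathbb{R}^P$ with $z(A)\leq L'$ for every antichain $A$. The positive part $z_+$ satisfies the same constraints. By Dilworth's theorem in its weighted form \cite{Schrijver}, $z_+/L'$ is a convex combination of indicator vectors of chains, the empty chain included. The function $\varphi$ equals $h$ on the longest chains and is at most $(h-1)/\rho<h$ on the others. The negative part of $z$ lowers $\varphi$ by at least its $\ell^1$ norm. Hence $\varphi(z)\leq hL'-c\dist(z,L'\cF)$, and
\[
\langle\omega_a^2\one_\Omega\rangle\leq CL^{a|P_0|}e^{ahL'}L^\delta\leq C\eps R_a(\eps).
\]

By \eqref{eq:split} and Lemma \ref{lem:moments}(a), the eigenvalues of $W_a^*W_a$ above $R_a(\eps)$ have $\tau$-mass at most $C\eps$. As this holds for all $\eps$, we have $Q_a\leq CR_a$ on $(0,1]$. Therefore
\begin{equation}\label{eq:envelope}
f_a(s)\leq Cs^{-1-ah}(1+|\log s|)^{ab+\delta},\qquad s>0 .
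\end{equation}

\emph{Step 2: the lower bound for $a=a_1:=1/(4h)$.} From now on $N$ is large, depending on $\eps$. Consider the polytope
\[
D=(\log L)\one_{P_0}+L'\cF+[0,1]^P\subset[0,\infty)^P .
\]
Its volume is $\asymp L^\delta$, and on it $e^{u(P)}\asymp H:=\eps^{-h}L^b$. So the indicator $\chi$ of $\{u\in D\}$ has mean $p_0:=\langle\chi\rangle\asymp L^\delta/H$.

Let $A$ be an antichain and $l=|A\cap P_0|$. A chain meets $A$ at most once, so $e^{u(A)}\leq C\eps^{-1}L^{l-1}$ on $D$. The projection of $\cF$ to $\mathbb{R}^A$ contains the $l$ unit vectors indexed by $A\cap P_0$, so it has dimension at least $l-1$. The fibres of $D$ over $\mathbb{R}^A$ therefore have volume at most $CL^{\delta-l+1}$. For exponential variables, the probability of $D$ given $(u_v)_{v\in A}$ is thus at most
\[
CH^{-1}\eps^{-1}L^{l-1}L^{\delta-l+1}\leq Cp_0/\eps .
\]
The quantity $\langle\langle\chi\mid\bi_A\rangle^2\rangle$ is the probability of a fixed polytope, so it converges to its value for exponential variables. Hence it is at most $Cp_0^2/\eps$ for large $N$. For $Z=p_0^{-1/2}W[\chi]$, Lemma \ref{lem:moments} and \eqref{eq:monotone} now give
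\[
\tau(Z^*Z)=1,\qquad\tau\bigl((Z^*Z)^2\bigr)\leq C/\eps,\qquad\tau(Z^*W_a)\geq c\,(p_0H^{1+a})^{1/2}\geq c\,(\eps R_a(\eps))^{1/2}.
\]
Here the cuts that are not monotone contribute $O(N^{-2}p_0^{-2})$ to the fourth moment, which is negligible.

Let $Q$ be the quantile function of $Z^*Z$ and put $g(s)=(\eps Q(s\eps))^{1/2}$. Then $\int g^2=1$ and $\int g^4\leq C$. Von Neumann's trace inequality and the rearrangement inequality give $\tau(Z^*W_a)\leq\int_0^1(QQ_a)^{1/2}$. So for $0<\eta<1$ H\"older's inequality yields
\[
c\leq\int_0^\infty f_a^{1/2}g\leq C\Bigl(\int_0^\eta f_a^{2/3}\Bigr)^{3/4}+\Bigl(\frac{f_a(\eta)}\eta\Bigr)^{1/2}+\Bigl(\int_{1/\eta}^\infty f_a\Bigr)^{1/2}.
\]
For $a=a_1$ the power in \eqref{eq:envelope} is $s^{-5/4}$, so the first and the last term tend to zero with $\eta$, uniformly in $\eps$ and $N$. Hence there is a constant $\eta_1>0$ with $f_{a_1}(\eta_1)\geq c$.

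\emph{Step 3: extrapolation to $a=1$.} Put
\[
\Lambda(a,t):=\int_0^\infty\log\bigl(1+e^tf_a(s)\bigr)\,ds=\frac1\eps\,\tau\Bigl(\log\Bigl(I+\frac{e^t}{R_a(\eps)}W_a^*W_a\Bigr)\Bigr).
\]
The logarithms of the singular values of the gates of $W_a$ are affine in $a$, and so is $\log R_a(\eps)$. By Lemma \ref{lem:psh}, $\Lambda$ is jointly convex in $(a,t)$.

Step 2 gives $\Lambda(a_1,0)\geq c_1$ for a constant $c_1>0$. By \eqref{eq:envelope} and dominated convergence there is a constant $t_0$ with $\Lambda(a_1/2,-t_0)\leq c_1/2$. The line through $(a_1/2,-t_0)$ and $(a_1,0)$ reaches $a=1$ at a point $(1,t_1)$, where $t_1$ is again a constant. By convexity, $\Lambda(1,t_1)\geq c_1$.

Using \eqref{eq:envelope} once more, we find a constant $\eta>0$ such that the complement of $[\eta,1/\eta]$ contributes at most $c_1/2$ to the integral $\Lambda(1,t_1)$. Since $f_1$ is nonincreasing, it follows that $f_1(\eta)\geq c$. We have now shown that
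\[
Q_1(C\eps)\leq R_1(\eps),\qquad Q_1(\eta\eps)\geq cR_1(\eps).
\]
By Theorem \ref{thm:known} and $\Prob(K\leq K_0)\geq1/2$, the spectral distribution of $Y^*Y=(W^*W)^{-1}$ under $\tau$ converges weakly to $\mu_P$. With $x(\eps)=1/R_1(\eps)=\eps^{h+1}L^{-b-\delta}$ we obtain
\[
\mu_P\bigl([0,x(\eps))\bigr)\leq C\eps,\qquad\mu_P\bigl([0,Cx(\eps)]\bigr)\geq\eta\eps
\]
for all $\eps\in(0,1]$. Solving for $\eps$ in terms of $x$ proves the theorem.
\end{proof}

\begin{corollary}\label{cor:holonomic}
If $P$ has more than one longest chain, then the Stieltjes transform of $\mu_P$ is not algebraic. If $h+1$ does not divide $b+\delta$, then the moments of $\mu_P$ satisfy no nontrivial linear recurrence with polynomial coefficients.
\end{corollary}

\begin{proof}
The function $F(x)=\int x(x+y)^{-1}d\mu_P(y)$ is analytic on $(0,\infty)$. For large $x$ it is the generating series of the moments, evaluated at $-1/x$. By Theorem \ref{thm:global} and integration by parts,
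\[
F(x)\asymp x^{1/(h+1)}\Bigl(\log\frac1x\Bigr)^{(b+\delta)/(h+1)},\qquad x\to0 .
\]
An algebraic function has a Puiseux expansion, which is impossible here if $b>0$.

The moments are integers of at most exponential growth. If they satisfy a recurrence, their generating series is therefore a $G$-function. By the theorem of Andr\'e, Chudnovsky and Katz \cite[Section 3]{Andre}, its minimal differential equation is then Fuchsian with rational exponents. So $F(x)\sim c\,x^\alpha(\log\frac1x)^l$ with an integer $l$, and $h+1$ divides $b+\delta$.
\end{proof}

\begin{remark}
Already for $Y=X_3(X_1\otimes X_2)$ we have $h=2$ and $b=\delta=1$, so the logarithm appears with the power $2/3$. The smallest poset that is not series-parallel is the zigzag with four elements, and there the power is $4/3$. For the brickwork of Remark \ref{rem:examples} we have $h=T$ and $b=\delta=(d/2-1)T$, so the power is $(d-2)T/(T+1)$. These examples also show that the bound $C\log\log N$ in Theorem \ref{thm:main} cannot be replaced by a constant for all $j$.
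\end{remark}

\begin{remark}
Theorem \ref{thm:global} covers all Gaussian tensor networks. Theorem \ref{thm:main} is proved only for circuits, because we invert the gates one at a time. Its extension to general networks remains open, and so does the limit law of $x_1$ when $q<d$.
\end{remark}

\end{document}
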